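\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amsthm,amssymb,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cut}{\textsc{Cut}}
\newcommand{\Count}{\textsc{Count}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Hopcroft's Problem, Interleaved Cuttings, and Vertex Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Zheng proved that the point-above-hyperplane pairs among $n$ points and $n$ hyperplanes in $\R^d$ can be counted deterministically in $O(n^{2d/(d+1)})$ time for every constant $d\ge2$. In particular, Hopcroft's problem in the plane can be solved in $O(n^{4/3})$ time. We give a simpler proof of this theorem.

The new algorithm is a four-step recursion that descends a hierarchical cutting and refines a cutting of the dual space along the way. Its only geometric tool is the inductive step of Chazelle's construction of cuttings. It needs no decision trees, table lookups, or random choices, and it accepts degenerate input. It also produces an explicit biclique partition within the same bound.
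\end{abstract}

\section{Introduction}

In the early 1980s, Hopcroft asked how quickly one can detect an incidence among $n$ points and $n$ lines in the plane. The question became a benchmark for geometric range searching, and the exponent $4/3$ was reached well before the factors accompanying it were removed. Edelsbrunner, Guibas, and Sharir~\cite{EGS} obtained $O(n^{4/3+\eps})$ expected time. The extra factor was lowered to $\log^{1.78}n$ by Agarwal~\cite{Aga}, to $\log^{1/3}n$ by Chazelle~\cite{Cha}, and to $2^{O(\log^*n)}$ by Matou\v sek~\cite{Mat93}. Erickson~\cite{Eri} proved an $\Omega(n^{4/3})$ lower bound for a restricted class of algorithms.

Chan and Zheng~\cite{CZ} finally achieved $O(n^{4/3})$, with two proofs. The first is randomized and confined to the plane. It extends fractional cascading~\cite{CG} to line arrangements, using random sampling and an amortized left-to-right scan of the faces. The second is deterministic and gives $O(n^{2d/(d+1)})$ time in $\R^d$. It shows that a shallow algebraic decision tree exists, by a potential argument in the style of Fredman~\cite{Fre} and the Milnor--Thom theorem. It then applies three rounds of Matou\v sek's recursion, after which the subproblems are small enough for the tree to be precomputed. This machinery is still used in recent work, for example by Wang~\cite{WanFaces,WanDist}.

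\paragraph{Main result.}
We reprove the general, deterministic theorem (Theorem~\ref{thm:main}) with a direct divide-and-conquer algorithm. The time bound is Chan and Zheng's; the contribution is the proof, which is given in Section~\ref{sec:main}. Cuttings underlie both earlier proofs, and it turns out that nothing has to be added to them.

\paragraph{The obstacle.}
Take $d=2$ and $r=n^{1/3}$. A hierarchical cutting of the lines is a tree of $O(r^2)$ cells in which each leaf is crossed by at most $n/r$ lines. The tree has $O(n^{4/3})$ crossings between a line and a cell, so we can spend constant time on each. At a leaf, however, every crossing line must be located, as a dual point, among the duals of the points in the leaf. This takes logarithmic time.

Matou\v sek alternates between primal and dual cuttings and loses a constant factor at each of $O(\log^* n)$ stages. Chazelle's hierarchy suffers no such loss, because he charges cells to vertices of the arrangement. Matou\v sek remarked that this means of control is lost when points and lines keep exchanging roles~\cite{Mat93}.

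\paragraph{Approach via interleaved cuttings.}
We recover the control by building the primal tree once and never changing it. Each node receives a dual cutting for its own points, obtained by \emph{refining the dual cutting of its parent}. A line that moves from a node to a child can then update its dual location in constant time. The dual cells at one node are disjoint, so Chazelle's charging argument applies to them. It bounds their number optimally, provided that the dual cuttings become finer at a rate that is large compared with the degree of the tree.

The idea of sharing the dual searches along the primal tree comes from Chan and Zheng's first proof, and the vertex counting is Chazelle's. What we add is the top-down refinement that lets the two work together in any dimension.

\section{Preliminaries}\label{sec:prelim}

We fix $d\ge2$ and work in the real RAM, as in~\cite{CZ}. Let $P$ be a set of $m$ points and $H$ a set of $n$ nonvertical\footnote{For incidences, vertical hyperplanes are handled by splitting $H$ into at most $d$ groups according to a coordinate with nonzero coefficient, and renaming the coordinates in each group.} hyperplanes in $\R^d$. Repetitions and all other degeneracies are allowed, and ``above'' means strictly above.

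For a point $p$ and a hyperplane $h\colon x_d=a_1x_1+\dots+a_{d-1}x_{d-1}+a_d$, the position of $p$ relative to $h$ is the sign of
\[ p_d-a_1p_1-\dots-a_{d-1}p_{d-1}-a_d. \]
The \emph{dual} of $h$ is the point $h^*=(a_1,\dots,a_d)$. The dual of $p$ is the hyperplane $p^*$ of all $a\in\R^d$ for which this expression vanishes.

A \emph{cell} is the relative interior of a bounded simplex of any dimension from $0$ to $d$. A hyperplane \emph{crosses} a cell if it meets the cell without containing it. Thus, if $h$ does not cross a cell $\sigma$, the sign is the same for all $p\in\sigma$. Likewise, if $p^*$ does not cross a cell $\tau$, the sign is the same for all $h$ with $h^*\in\tau$.

For a set $S$ of hyperplanes, let $X(S,\D)$ be the number of ordered $d$-tuples from $S$ whose intersection is a single point in the interior of the cell $\D$. (This is $0$ if $\dim\D<d$.) The one tool that we need is the inductive step of Chazelle's construction~\cite{Cha}.

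\begin{lemma}\label{lem:local}
\emph{(Local Cutting Lemma)}
For every sufficiently large constant $b$, there is a constant $c\ge1$ with the following property. Given a cell $\D$ and a nonempty set $S$ of hyperplanes, we can partition $\D$ deterministically, in $O(|S|)$ time, into at most
\[ b^{d-1/2}+c\,X(S,\D)/|S|^d \]
cells, each crossed by at most $|S|/b$ hyperplanes of $S$.
\end{lemma}

A more general statement, with $b$ not necessarily constant, is recorded in~\cite[Lemma~1]{WanTree}. The version for degenerate input is proved in Appendix~\ref{app}, for completeness.

Given a \emph{quota} $q>0$ with $|S|\le bq$, let $\Cut_b(\D,S,q)$ return $\D$ itself if $|S|\le q$, and the partition of Lemma~\ref{lem:local} otherwise.

\begin{corollary}\label{cor:cut}
In $O(1+|S|)$ time, $\Cut_b(\D,S,q)$ partitions $\D$ into $O(1)$ cells, each crossed by at most $q$ hyperplanes of $S$. If it is run with the same $q$ on $t$ disjoint cells, and all the sets $S$ are subsets of one set of $N$ hyperplanes, then the total number of cells returned is at most
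\begin{equation}\label{eq:count}
 b^{d-1/2}\,t+c\,(N/q)^d .
\end{equation}
\end{corollary}
\begin{proof}
The first claim holds because $X(S,\D)\le|S|^d$. For the second, Lemma~\ref{lem:local} is invoked only when $|S|>q$, and each of the $N^d$ tuples is counted by at most one of the disjoint cells.
\end{proof}

Iterating this step gives Chazelle's hierarchy~\cite{Cha}.

\begin{lemma}\label{lem:hier}
\emph{(Hierarchical Cutting Lemma)}
There are constants $\rho$ and $D$ such that, given $1\le r\le n$ and a cell $\sigma$, we can build in $O(nr^{d-1})$ time a tree of cells with root $\sigma$ and with all leaves at depth $k=\lceil\log_\rho r\rceil$. Each internal cell is partitioned by its at most $D$ children. There are $O(\rho^{di})$ cells at depth $i$, each crossed by at most $n/\rho^i$ hyperplanes of $H$.
\end{lemma}
\begin{proof}
Take $\rho\ge4$ large enough that Lemma~\ref{lem:local} applies to all $b\ge\rho$. Apply $\Cut_\rho$ to each cell at depth $i<k$ and the hyperplanes crossing it, with quota $n/\rho^{i+1}$. By~\eqref{eq:count}, the numbers of cells satisfy $t_{i+1}\le\frac12\rho^dt_i+c\rho^{d(i+1)}$, so $t_i\le2c\rho^{di}$. The time is $O(\sum_it_i(1+n/\rho^i))=O(nr^{d-1})$.
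\end{proof}

\section{Approach via Interleaved Cuttings}\label{sec:main}

The algorithm has two parameters, $1\le s\le r\le n$, which set the final resolution of the dual and primal cuttings respectively. For $m=n$, both will be $n^{1/(d+1)}$.

\subsection{Quotas}

Build the tree of Lemma~\ref{lem:hier}, starting from a cell that contains $P$. For a node $u$, let $\sigma_u$ be its cell and let $P_u=P\cap\sigma_u$. We find all the sizes $|P_u|$ in $O(mk)$ time by pushing the points down the tree.

These sizes may drop abruptly from parent to child, so we smooth them. Give the root the weight $m$, and give a child $v$ of $u$ the weight
\[ w_v=|P_v|+\frac{w_u}{2D}. \]
The total weight at one depth is at most $m$ plus half the total weight at the previous depth. Hence
\begin{equation}\label{eq:weight}
 \sum_{u\text{ at depth }i}w_u\le 2m\qquad\text{for every }i.
\end{equation}

Next, fix a constant $\lambda\ge\max\{\rho,\,4(2D)^{2d}\}$ and set $b=2D\lambda$. This choice ensures that
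\begin{equation}\label{eq:lambda}
 b^{d-1/2}\le\lambda^d/2 .
\end{equation}
From now on, $c$ is the constant of Lemma~\ref{lem:local} for this $b$. Let $\ell=\lceil\log_\lambda s\rceil$, so that $\ell\le k$, and define
\[ s_i=\lambda^{\max\{0,\;\ell-k+i\}}\qquad(i=0,\dots,k). \]
The sequence starts at $s_0=1$ and stays there until the last $\ell$ levels. It is then multiplied by $\lambda$ at each level, ending at $s_k=\Theta(s)$.

The quota of a node $u$ at depth $i$ is $q_u=w_u/s_i$. For a child $v$ of $u$, we have $w_u\le2Dw_v$ and $s_{i+1}\le\lambda s_i$, and so
\begin{equation}\label{eq:quota}
 q_u\le b\,q_v .
\end{equation}

\subsection{The algorithm}

The procedure below takes a node $u$, a cell $\tau$ of the dual space, a list $Q\subseteq P_u$, and a list $G\subseteq H$ with $G^*\subseteq\tau$. It adds the number of point-above-hyperplane pairs in $Q\times G$ to a global counter. Each call works on its own copies of the lists. We first call it on the root, any cell containing $H^*$, and the lists $P$ and $H$.

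\medskip
\noindent$\Count(u,\tau,Q,G)$:
\begin{enumerate}
\item Delete from $G$ the hyperplanes that do not cross $\sigma_u$. Each is below all of $Q$ or none of $Q$; add $|Q|$ to the counter in the former case.
\item Delete from $Q$ the points whose duals do not cross $\tau$. Each is above all of $G$ or none of $G$; add $|G|$ to the counter in the former case.
\item If $Q$ or $G$ is empty, return. If $u$ is a leaf, test every pair in $Q\times G$ and return.
\item For each child $v$ of $u$, let $Q_v=Q\cap\sigma_v$. For each cell $\tau'$ returned by $\Cut_b(\tau,Q_v^*,q_v)$, call
\[ \Count\bigl(v,\ \tau',\ Q_v,\ \{h\in G: h^*\in\tau'\}\bigr). \]
\end{enumerate}

We claim that $|Q|\le q_u$ after step~2. At the root this holds because $q_u=m$. If it holds for a call at $u$, then $|Q_v|\le q_u\le bq_v$ by~\eqref{eq:quota}, so the use of $\Cut_b$ in step~4 is legitimate. At most $q_v$ members of $Q_v^*$ cross $\tau'$, so the claim also holds for the recursive calls.

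The cells $\sigma_v$ partition $\sigma_u$, and for each $v$ the cells $\tau'$ partition $\tau$. Every pair is therefore either settled in steps 1--3 or passed to exactly one recursive call. This proves correctness.

\subsection{Hopcroft's problem in any constant dimension}

The following lemma is the heart of the analysis. It says that refining the parent's dual cells costs only a constant factor more cells than an optimal cutting built from scratch, however deep the node is.

\begin{lemma}\label{lem:calls}
For a node $u$ at depth $i$, the calls at $u$ have pairwise disjoint cells $\tau$, and their number $t_u$ is at most $2c\,s_i^d$.
\end{lemma}
\begin{proof}
There is one call at the root. Suppose that the lemma holds for $u$, and let $v$ be a child of $u$. The cells at $v$ come from running $\Cut_b$ on at most $t_u$ disjoint cells, with quota $q_v$ and with subsets of $P_v^*$. So they are disjoint as well.

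If $s_{i+1}=1$, then $q_v=w_v\ge|P_v|$ and no cell is split, so $t_v\le t_u\le2c$. Otherwise $s_{i+1}=\lambda s_i$. Since $|P_v|/q_v\le s_{i+1}$, the bounds \eqref{eq:count} and~\eqref{eq:lambda} give
\[ t_v\ \le\ b^{d-1/2}\,t_u+c\,s_{i+1}^d\ \le\ \frac{\lambda^d}{2}\cdot2c\,s_i^d+c\,s_{i+1}^d\ =\ 2c\,s_{i+1}^d. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:time}
The algorithm runs in $O\bigl(nr^{d-1}+ms^{d-1}+mn/(rs)+m\log r\bigr)$ time.
\end{lemma}
\begin{proof}
The preprocessing and steps 1--2 of the first call fit within the bound. Below, $Q$ and $G$ denote the lists of a call after step~2. A call that reaches step~4 spends $O(|Q|+|G|)$ time there. This also pays for steps 1--2 of the $O(1)$ calls that it makes. It remains to sum $|G|$ and $|Q|$ over all calls, and $|Q||G|$ over the calls at leaves.

\emph{Hyperplanes.} The lists $G$ at a node $u$ of depth $i$ are disjoint, because their cells $\tau$ are. They contain only hyperplanes crossing $\sigma_u$, so their total size is at most $n/\rho^i$. Summing over all nodes gives
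\[ \sum_{i=0}^kO(\rho^{di})\cdot n/\rho^i=O(nr^{d-1}). \]

\emph{Points.} By Lemma~\ref{lem:calls}, the lists $Q$ at $u$ have total size at most $t_uq_u\le2c\,s_i^{d-1}w_u$. By~\eqref{eq:weight}, summing over all nodes gives at most
\[ 4c\,m\sum_{i=0}^ks_i^{d-1}=O(m\log r+ms^{d-1}). \]

\emph{Leaves.} At a leaf $u$, each list $Q$ has size at most $w_u/s$, and the lists $G$ have total size at most $n/r$. By~\eqref{eq:weight}, at most $2mn/(rs)$ pairs are tested in all.
\end{proof}

\begin{theorem}\label{thm:main}
For every constant $d\ge2$, the point-above-hyperplane pairs among $n$ points and $n$ hyperplanes in $\R^d$ can be counted deterministically in $O(n^{2d/(d+1)})$ time. The same holds for incident pairs.
\end{theorem}
\begin{proof}
Put $m=n$ and $r=s=n^{1/(d+1)}$ in Lemma~\ref{lem:time}. For incidences, replace ``above'' and ``below'' by ``incident to'' in the algorithm.
\end{proof}

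\paragraph{Remark.}
The vertices of a cell are computed from those of its parent, so their algebraic degree in the input may grow with the depth. The real RAM permits this, and the proof in~\cite{CZ} relies on the same allowance for $d\ge3$. In the plane it can be avoided, as it is there, by using vertical trapezoids as cells.

\section{Variants}

\subsection{Asymmetric case}

The asymmetric bound of~\cite{CZ} needs only a different choice of parameters. Let
\[ B(m,n)=(mn)^{d/(d+1)}+m\log(n+1)+n\log(m+1). \]

\begin{corollary}\label{cor:asym}
For $m$ points and $n$ hyperplanes, the pairs in Theorem~\ref{thm:main} can be counted in $O(B(m,n))$ time.
\end{corollary}
\begin{proof}
By duality, assume that $m\ge n$. If $m\le n^d$, take $r=(m^d/n)^{1/(d^2-1)}$ and $s=(n^d/m)^{1/(d^2-1)}$. Then $1\le s\le r\le n$, and each of the first three terms in Lemma~\ref{lem:time} equals $(mn)^{d/(d+1)}$. If $m>n^d$, take $r=n$ and $s=1$.
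\end{proof}

\subsection{Bicliques, individual counts, and weights}

A \emph{biclique} is a product $Q\times G$ with $Q\subseteq P$ and $G\subseteq H$, and its \emph{size} is $|Q|+|G|$. It is \emph{monochromatic} if all its pairs have the same sign (above, on, or below).

\begin{corollary}\label{cor:biclique}
In $O(B(m,n))$ time, we can partition $P\times H$ into explicitly listed monochromatic bicliques of total size $O(B(m,n))$.
\end{corollary}
\begin{proof}
Each of steps 1 and~2 settles at most three monochromatic bicliques, one for each sign. Each test at a leaf settles one pair. Writing these down increases the running time by a constant factor.
\end{proof}

Now suppose that the hyperplanes carry weights from a commutative semigroup. For each ``above'' biclique, sum the weights in $G$ and add the result to every point of $Q$. This gives each point the total weight of the hyperplanes below it, in $O(B(m,n))$ time. Weighted points are handled symmetrically.

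\paragraph{Remark.}
For $d=2$ and $m=n$, the size $O(n^{4/3})$ matches Erickson's lower bound for monochromatic covers~\cite{Eri}. The best earlier bound that we know of for an explicit partition is $n^{4/3}2^{O(\log^*n)}$, from Matou\v sek's recursion. For the analogous problem on interpoint distances, Wang~\cite{WanDist} reaches $O(n^{4/3})$ with an implicit representation.

\section{Final Remarks}

The constants $\lambda$ and $b$ are large, and we make no claim of practicality. We have also not treated the online data structures of~\cite{CZ}, or their faster algorithm for merely detecting a point above a hyperplane. The latter uses shallow cuttings, and it would be interesting to know whether interleaving can replace decision trees there too.

\appendix
\section{Proof of the Local Cutting Lemma}\label{app}

This is Chazelle's argument~\cite{Cha}, arranged so that general position is not needed.

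A hyperplane \emph{separates} two points if they lie strictly on opposite sides of it. Let $f_S(x,y)$ be the fraction of the hyperplanes in $S$ that separate $x$ and $y$. The subsets of $S$ that arise in this way form a set system of bounded VC-dimension. For any subcollection of $S$, they can be listed in polynomial time from its arrangement. Two standard facts therefore apply.

\begin{itemize}
\item \emph{Approximations}~\cite{Mat95}. For any constant $\eps>0$, we can find deterministically, in $O(|S|)$ time, a subset $A\subseteq S$ of constant size with $|f_A(x,y)-f_S(x,y)|\le\eps$ for all $x,y$.
\item \emph{Nets}~\cite{HW}. For $0<\delta\le\frac12$, there is an integer $g=O(\frac1\delta\log\frac1\delta)$ such that, for any $A$, a sample of $g$ independent uniform draws from $A$ is a \emph{$\delta$-net} with probability at least $\frac23$. This means that the sample contains a hyperplane separating $x$ and $y$ whenever $f_A(x,y)>\delta$.
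\end{itemize}
Set $\delta=1/(2d^2b)$, so that $g=O(b\log b)$. Compute $A$ for $\eps=\min\{\delta,\,1/(dg^d)\}$.

\paragraph{A net with few vertices.}
Let $\mu=X(S,\D)/|S|^d$. This is the probability that $d$ independent draws from $S$ meet in a single point of the interior of $\D$. Replace these draws by draws from $A$, one at a time. When the other $d-1$ hyperplanes are fixed, the event is impossible unless they meet in a line that passes through the interior of $\D$, say in the open segment $xy$. In that case, the event is exactly that the remaining hyperplane separates $x$ and $y$. Each replacement thus changes the probability by at most $\eps$.

A sample $R$ of $g$ draws from $A$ therefore has $\mathbb{E}[X(R,\D)]\le g^d(\mu+d\eps)\le g^d\mu+1$. By Markov's inequality, some $\delta$-net $R$ of size $g$ satisfies
\[ X(R,\D)\le2g^d\mu+2 . \]
Since $A$ has constant size, we can find the net of size $g$ that minimizes $X(R,\D)$ in constant time, by trying all samples.

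\paragraph{The partition.}
The hyperplanes of $R$ cut the closure of $\D$ into a complex of convex polytopes. Form its barycentric subdivision, and return the relatively open simplices that lie in $\D$. These partition $\D$.

No hyperplane of $R$ separates the endpoints $x,y$ of an edge of such a simplex, so $f_S(x,y)\le\delta+\eps\le2\delta$. A hyperplane crossing the simplex separates the endpoints of one of its at most $d^2$ edges. Hence at most $2\delta d^2|S|=|S|/b$ hyperplanes cross it.

\paragraph{The number of cells.}
Let $e=\dim\D$, and work in the affine hull of $\D$. Every cell is a face of an $e$-simplex of the subdivision. These simplices correspond to the flags $F_0\subset\dots\subset F_e$ of faces of the complex, where $\dim F_j=j$. It suffices to count flags.

For each $j\ge1$, choose a hyperplane $h_j$ that contains $F_{j-1}$ but not $F_j$, either from $R$ or from the facet hyperplanes of $\D$. Then $\operatorname{aff}F_{j-1}=h_j\cap\operatorname{aff}F_j$, so the tuple $(h_1,\dots,h_e)$ determines the affine hulls of all the $F_j$. Given $F_{j-1}$ and $\operatorname{aff}F_j$, there are at most two choices of $F_j$, one on each side of $h_j$. So at most $2^e$ flags yield the same tuple.

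If $e<d$, there are $O(g^{d-1})$ tuples. Suppose that $e=d$. If $F_0$ is on the boundary of $\D$, some facet hyperplane contains $F_0$ but not $F_d$, and we choose it as one of the $h_j$. There are $O(g^{d-1})$ such tuples. If $F_0$ is in the interior, the tuple is one of those counted by $X(R,\D)$.

The number of cells is thus $O(g^{d-1}+g^d\mu)$, where the hidden constant depends only on $d$. Since $g=O(b\log b)$, this is at most $b^{d-1/2}+c\mu$ for all sufficiently large $b$ and a suitable $c$. \qed

\end{document}
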